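# Global well-posedness for invariant hypersurfaces of prescribed mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenmotsu and Nagasawa proved that the generating curve of a generalized rotational hypersurface in Euclidean space exists globally when its mean curvature $H$ is a prescribed continuous function of arc length. We prove global existence, uniqueness and continuous dependence, through singular orbits, for every cohomogeneity-two isometric action of a compact group on a complete Riemannian manifold. Here $H$ may be locally integrable, or even the distributional derivative of a continuous function. Almost every initial condition yields a complete immersed hypersurface. The results extend to higher codimension when the slice representations are polar. For locally bounded mean curvature, global existence holds without any polarity assumption.

## 1. Introduction

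### Setting

Let a compact Lie group $G$ act isometrically on a connected complete Riemannian manifold $M$, with principal orbits of codimension $r\ge2$. Put $Q=M/G$, and let $S\subset Q$ be the closed set of orbits of less than maximal dimension. Then $Q^\circ=Q\setminus S$ is a Riemannian orbifold. Curves and differential equations on $Q^\circ$ are always read in orbifold charts.

We use the reduction of Hsiang and Lawson [HL]. The volume of the principal orbits extends to a continuous function $\mathcal V$ on $Q$, which is smooth and positive on $Q^\circ$ and zero on $S$. A unit-speed curve $\gamma$ in $Q^\circ$, with tangent $T$, generates an invariant immersed submanifold of codimension $r-1$. Its mean curvature vector (the trace of the second fundamental form) is the horizontal lift of
$$D_sT-(\operatorname{grad}\log\mathcal V)^\perp ,$$
where $\perp$ denotes the component orthogonal to $T$. This expression is singular on $S$.

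### Previous results

Take $M=\mathbb R^n$ and $r=2$. Constant mean curvature was studied by Delaunay for $n=3$, and by Hsiang [H] and Hsiang–Huynh [HH] in general. For a prescribed function $H(s)$, global generating curves were constructed by:

- Kenmotsu [K], for $n=3$ and continuous $H$, by an explicit formula;
- Dorfmeister and Kenmotsu [DK], for $G=O(n-1)$ and analytic $H$;
- Kenmotsu and Nagasawa [KN], for $O(n-1)$ and $O(l+1)\times O(m+1)$ and continuous $H$;
- Nagasawa [N], for all five types of linear cohomogeneity-two actions and continuous $H$.

The last is the strongest result on this problem known to me. The papers [KN, N] also determine the limiting direction at $S$ and prove local unique solvability from $S$. Their main theorems do not address dependence on the data across $S$.

Related work treats mean curvature prescribed through the Gauss map [BGM], autonomous profile equations for the linear actions [MORS], and min-max constructions of invariant minimal hypersurfaces in closed manifolds [CGM].

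### New results

A *state* $y$ consists of a point of $Q^\circ$ and a unit tangent vector $T$. If $r=2$, it also includes an orientation of the tangent plane. The orientation defines the quarter turn $J$ and the unit normal $JT$. We study
$$\gamma'=T,\qquad D_sT=(\operatorname{grad}\log\mathcal V)^\perp+X(s,y)+\eta'(s)JT. \tag{1}$$
The data are as follows.

- The function $\eta:\mathbb R\to\mathbb R$ is **merely continuous**. The last term of (1) is absent if $r\ge3$.
- The field $X(s,y)\perp T$ is measurable in $s$. In a chart about each point of $Q$, it is bounded and Lipschitz in $y$, with constants that are locally integrable in $s$. The charts at points of $S$ are constructed in Lemma 1.

For nondifferentiable $\eta$, equation (1) means that $U=e^{-\eta J}T$ is locally absolutely continuous and
$$D_sU=e^{-\eta J}\big((\operatorname{grad}\log\mathcal V)^\perp+X\big)\quad\text{a.e.}$$
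The problem of [KN, N] is the case $M=\mathbb R^n$, $r=2$, $X=0$, $\eta\in C^1$, with mean curvature $H=\eta'$.

A *global solution* is a continuous curve $\gamma:\mathbb R\to Q$ that has finitely many *singular times* $s\in\gamma^{-1}(S)$ in each bounded interval and solves (1) between them. For $r=2$, it is *coherent* if at every singular time the incoming and outgoing arcs have lifts to the chart with the same orientation. For $r\ge3$, every global solution is called coherent. Initial states are prescribed at $s=0$.

**Theorem A.** *Suppose that $r=2$, or more generally that all slice representations are polar.*

1. *Fix $p\in S$, $s_0\in\mathbb R$ and, if $r=2$, an orientation of the chart at $p$. In this chart, exactly one germ of solution tends to $p$ as $s\downarrow s_0$, and exactly one as $s\uparrow s_0$. Their tangents converge to $\omega_p$ and $-\omega_p$ respectively, where the unit vector $\omega_p$ is independent of $X$ and $\eta$. If $\eta\in C^1$ and $X$ is continuous up to $S$ in the chart, these arcs are $C^2$ up to $s_0$.*

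2. *Every initial state determines exactly one coherent global solution. For $r=2$, any other sequence of choices of outgoing orientations also gives a global solution.*

3. *For fixed $X$ and $\eta$ and almost every initial state, the solution never meets $S$. It then generates a complete immersed submanifold.*

4. *Fix $X$. If the initial states $y_j$ converge to $y$ and $\eta_j\to\eta$ locally uniformly, then the coherent solutions $\gamma_j$ converge to $\gamma$ locally uniformly on $\mathbb R$. Their states converge locally uniformly off the singular times of $\gamma$.*

Thus the Euclidean space of [KN, N] is replaced by an arbitrary complete manifold, and $H$ need only have a continuous primitive. The mean curvature may also depend on position and direction.

Parts 3 and 4 go beyond those papers even for $\mathbb R^n$ and smooth $H$. Together they show that coherent continuation is the only continuation that depends continuously on the initial state. Crossing the axis and then reflecting, as in [KN, Remark 2.2], is the orientation-reversing choice in part 2. For constant $H\neq0$ that choice retraces a sphere, while the coherent one gives a chain of spheres.

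Existence needs no polarity.

**Theorem B.** *Let the action be arbitrary, with $r\ge2$, and let $\eta=0$. Assume only that $X$ is measurable in $s$, continuous in $y$, and bounded over bounded subsets of $\mathbb R\times Q$. Then every initial state belongs to a global solution.*

In Euclidean space we also obtain quantitative information. For a connected linear group of cohomogeneity two on $\mathbb R^n$, $n\ge3$, the space $Q$ is a planar sector of angle $\pi/d$ with $d\in\{1,2,3,4,6\}$. Let $\omega$ be the direction of the invariant minimal cone.

**Theorem C.** *In this setting, let $X=0$.*

1. *Between any two singular times, $\eta$ has oscillation at least $\pi/d$. So if $H=\eta'\in L^1_{\rm loc}$, an interval $I$ contains at most $1+\frac d\pi\int_I|H|$ singular times.*
2. *If $\eta$ has a finite limit at $+\infty$, then there are finitely many positive singular times, and $T(s)\to\omega$ and $\gamma(s)/s\to\omega$ as $s\to+\infty$.*

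Theorems A and C also hold for hypersurfaces built from inhomogeneous isoparametric families; see §2.

The main step is Lemma 2. It combines a rotating frame, which goes back to the integrating factor in [K], with an arithmetic–geometric mean inequality for homogeneous weights, familiar from weighted isoperimetry [CRS]. It treats all strata of $S$ at once, and it also controls curves that narrowly miss $S$.

Below, $c$ denotes positive constants that may change from line to line.

## 2. Charts at singular orbits

A representation of a compact group $K$ is *polar* if the normal space $\Sigma=(\mathfrak kx_0)^\perp$ at a principal point $x_0$ is orthogonal to the orbits at all of its points. Such a $\Sigma$ is a *section*. Its *chambers* are the components of the set of its points whose orbits have maximal dimension.

We use two standard facts [D, PT]. The identity component $K^0$ is transitive on the chambers of all sections, and every $K^0$-orbit meets a given closed chamber exactly once.

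Cohomogeneity-two representations are polar. Indeed, for $Y\in\mathfrak k$ the skew form $\langle Yx,z\rangle$ on the plane $\Sigma$ has $x_0\ne0$ in its kernel, so it vanishes.

The orbifold part of the next lemma is known [LT]. We give a proof because we also need the volume formula.

**Lemma 1.** *Let $p\in S$ have polar slice representation. There are linear forms $\alpha_1,\dots,\alpha_N$ on $\mathbb R^r$, with $N\ge1$ and repetitions allowed, such that $C=\{\alpha_1>0,\dots,\alpha_N>0\}$ is nonempty. There are also a ball $B$ about $0$, a finite group $\Gamma\subset O(r)$ preserving $C$, and a map $\Phi:\overline C\cap B\to Q$, with these properties.*

- *$\Phi$ identifies $(\overline C\cap B)/\Gamma$ with a neighbourhood of $p=\Phi(0)$, and $\Phi^{-1}(S)=\partial C\cap B$.*
- *On $C\cap B$, $\Phi$ is an orbifold chart. Its metric extends to a smooth metric $g$ on $B$ with $g(0)=\mathrm{Id}$.*
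- *$\mathcal V\circ\Phi=e^fV$, where $V=\alpha_1\cdots\alpha_N$ and $f$ is smooth on $B$.*

*Proof.* Choose a point of the orbit $p$. Let $K$ be its isotropy group and $\Sigma\cong\mathbb R^r$ a section of the slice representation, with principal point $x_0$. Inside the slice we have $\Sigma^\perp=\mathfrak kx_0$, and $N=\dim\Sigma^\perp\ge1$ because $p\in S$.

For $Y,Z\in\mathfrak k$ and $x,z\in\Sigma$,
$$\langle Yx,Zz\rangle-\langle Zx,Yz\rangle=\langle[Y,Z]x,z\rangle=0 .$$
Taking $z=x_0$ shows that $L_x(Yx_0)=Yx$ is a well-defined symmetric endomorphism of $\Sigma^\perp$. The identity for general $z$ then shows that the $L_x$ commute. Hence there is an orthonormal basis $e_i=Y_ix_0$ of $\Sigma^\perp$ with
$$Y_ix=\alpha_i(x)e_i,\qquad \alpha_i\text{ linear},\qquad\alpha_i(x_0)=1 .$$
Thus $C$ is the chamber containing $x_0$. Let $\Gamma$ be the group induced on $\Sigma$ by the stabilizer of $C$ in $K$, and put $\Phi(x)=G\cdot\exp x$. The facts recalled above and the slice theorem show that $\Gamma$ is finite and give the first property.

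Let $Z_1,\dots,Z_m$ be a basis of a complement of $\mathfrak k$ in $\mathfrak g$, and denote Killing fields by a star. The vectors $Z_j^*(\exp x)$ and $d\exp_x(e_i)$ depend smoothly on $x\in\Sigma$. At $x=0$ they form a basis of the orthogonal complement of $\Sigma$ in the tangent space of $M$. For $x$ in a small ball $B$, they therefore span a smoothly varying complement $D_x$ of $d\exp_x(\Sigma)$.

Since $Y_i^*(\exp x)=\alpha_i(x)\,d\exp_x(e_i)$, the space $D_x$ is the tangent space of the orbit when $x\in C\cap B$. So $\exp$ is transverse to the orbits there. The quotient length of a vector $v$ is the length of the component of $d\exp_x(v)$ orthogonal to $D_x$. This proves the second property.

The principal isotropy group is the same at all principal points of $C$. Hence $\mathcal V\circ\Phi$ is a constant multiple of
$$|Z_1^*\wedge\dots\wedge Z_m^*\wedge Y_1^*\wedge\dots\wedge Y_N^*|.$$
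On $C\cap B$ this is $V$ times a function that is smooth and positive on $B$. ∎

The proof shows that horizontal lifts are smooth up to $\partial C$. In particular, for $r=2$, Theorem A covers the mean curvature $\eta'(s)+h(s,\nu)$. Here $\nu$ is the unit normal, and $h(s,\cdot)$ is an invariant function on the unit tangent bundle of $M$, measurable in $s$, whose local bounds and Lipschitz constants are locally integrable in $s$.

**Isoparametric families.** The proof of Theorem A uses only these charts and the completeness and separability of $Q$. Let an isoparametric hypersurface of $S^{n-1}$ have unit normal $\nu$ and principal curvatures $\kappa_1,\dots,\kappa_{n-2}$. A plane curve $x(s)$ generates the hypersurface $(s,q)\mapsto x_1(s)q+x_2(s)\nu(q)$ of $\mathbb R^n$. Its equation is (1), with the flat metric and $\mathcal V=\prod(x_1-\kappa_ix_2)$, on the sector where all factors are positive. The required charts are immediate, so Theorems A and C apply without homogeneity.

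### The distinguished direction

Let $\omega=\omega_p\in C$ maximize $V$ among the unit vectors of $\overline C$. Rescale the forms so that $\alpha_i(\omega)=1$, and regard them as vectors. The Lagrange condition reads $\sum\alpha_i=N\omega$.

Put $W=V^{1/N}$. For $x,e\in C$, the arithmetic–geometric mean inequality gives
$$W(x)\le\frac1N\sum\alpha_i(x)=\langle\omega,x\rangle\le|x|, \tag{2}$$
$$\langle\nabla V(x),e\rangle=V(x)\sum\frac{\alpha_i(e)}{\alpha_i(x)}\ge N\,W(x)^{N-1}W(e). \tag{3}$$
Here and in §§3–4, gradients and inner products are Euclidean. By (2), the maximizer $\omega$ is unique.

### The equation in a chart

Shrink $B$ so that all smooth coefficients have bounded derivatives. The columns of $a(x)=g(x)^{-1/2}$ form a $g$-orthonormal frame. Fix a reference time $s_0$. If $r=2$, let $R(s)$ be the rotation through $\eta(s)-\eta(s_0)$ in the chosen orientation. Otherwise let $R=\mathrm{Id}$.

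Put $A(s,x)=a(x)R(s)$ and write $T=Au$ with $|u|=1$. Then (1) becomes
$$x'=Au,\qquad u'=\Pi_uA^{\mathsf T}\nabla\log V(x)+b(s,x,u),\qquad \Pi_u=\mathrm{Id}-uu^{\mathsf T}. \tag{4}$$
The term $b$ collects $X$, the gradient of $f$, and the connection form of the frame. It satisfies $b\perp u$. Its size and its Lipschitz constant in $(x,u)$ are at most $k(s)$, for some $k\in L^1_{\rm loc}$ independent of $\eta$. It depends on $\eta$ only through $R(s)$, and is Lipschitz in $R(s)$ with the same kind of bound.

In charts of $Q^\circ$ the same system holds with $V=1$. Carathéodory's theory therefore gives local existence, uniqueness and continuous dependence on $(y,\eta)$ away from $S$. If a maximal solution in $Q^\circ$ ends at a finite time, it converges because it has unit speed, and its limit must lie in $S$.

The class of equations (1) is invariant under time reversal, so we argue only for increasing $s$.

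## 3. The key estimate

**Lemma 2.** *There are $\varepsilon_0,c_0>0$, depending only on the $\alpha_i$, with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $(x,u)$ solve (4) in $C\cap B$ on an interval $I$, with*
$$\|A(s,x(s))-\mathrm{Id}\|\le\varepsilon\ \text{ on }I,\qquad \int_Ik\le\varepsilon .$$
*Then for all $s<t$ in $I$:*

*(a) $W(x(s))+W(x(t))\ge(t-s)/2$.*

*(b) If $|x(s)|\le\varepsilon(t-s)$, then*
$$|u(t)-\omega|+\Big|\frac{x(t)}{t-s}-\omega\Big|\le c_0\sqrt\varepsilon .$$

*Proof.* Put $\alpha_*=\max|\alpha_i|\ge1$, $\varepsilon_0=1/(4\alpha_*)$ and $\lambda=1-2\alpha_*\varepsilon\ge\frac12$. From (4),
$$(Vu)'=A^{\mathsf T}\nabla V+Vb. \tag{5}$$
The matrix $\Omega=bu^{\mathsf T}-ub^{\mathsf T}$ is skew, has norm $|b|$, and satisfies $\Omega u=b$. Solve $E'=\Omega E$ on $I$, with $E=\omega$ at one point. Then $|E|=1$ and $|E-\omega|\le\varepsilon$. Consequently $|AE-\omega|\le2\varepsilon$, and $\alpha_i(AE)\ge\lambda$ for every $i$.

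Set $P=V(x)\langle u,E\rangle$. When we differentiate $P$, the terms containing $b$ cancel. By (5) and (3),
$$P'=\langle\nabla V,AE\rangle\ge\lambda N\,W(x)^{N-1}>0 .$$
So $P$ has at most one zero. Also $|P|\le W(x)^N$. Hence the continuous function $\psi=\operatorname{sgn}(P)|P|^{1/N}$ satisfies $\psi'\ge\lambda$ away from that zero. Thus
$$\psi(t)-\psi(s)\ge\lambda(t-s),\qquad|\psi|\le W(x),$$
which proves (a).

For (b), put $\tau=t-s$. By (2), $\psi(s)\ge-\varepsilon\tau$. Since $|x'|\le1+\varepsilon$, we obtain
$$0<(\lambda-\varepsilon)\tau\le\psi(t)\le W(x(t))\le\langle\omega,x(t)\rangle\le|x(t)|\le(1+2\varepsilon)\tau .$$
Every term in this chain after the initial zero equals $\tau(1+O(\varepsilon))$. Therefore $|x(t)/\tau-\omega|^2=O(\varepsilon)$, and
$$\langle u(t),E(t)\rangle=\Big(\frac{\psi(t)}{W(x(t))}\Big)^N=1-O(\varepsilon).$$
As $u$ and $E$ are unit vectors and $|E-\omega|\le\varepsilon$, this proves (b). ∎

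## 4. Proof of Theorem A

### Part 1: the singular initial value problem

Take $s_0=0$. Suppose that a solution of (4) satisfies $x(s)\to0$ as $s\downarrow0$. For every $\varepsilon\le\varepsilon_0$, Lemma 2 applies on some interval $(0,\delta)$. Letting $s\downarrow0$ in (b) gives
$$u(t)\to\omega,\qquad x(t)/t\to\omega\qquad\text{as }t\downarrow0. \tag{6}$$

Write $x=s\xi$ and $u=z+\sqrt{1-|z|^2}\,\omega$ with $z\perp\omega$, and put $w=(\xi-\omega,z)$. The field $\nabla\log V$ is homogeneous of degree $-1$. So for small $w$ and $s>0$, system (4) is equivalent to
$$sw'=F(A(s,s\xi),w)+s\beta(s,w),$$
where
$$F(A,w)=\big(Au-\xi,\ \Pi_\omega\Pi_uA^{\mathsf T}\nabla\log V(\xi)\big),\qquad\beta=\big(0,\ \Pi_\omega b(s,s\xi,u)\big).$$
The map $F$ is smooth near $(\mathrm{Id},0)$. It vanishes there because $\nabla\log V(\omega)=N\omega$. Its derivative in $w$ at that point is
$$\mathcal L(v,z)=(z-v,\ -\Pi_\omega\mathsf Bv-Nz),\qquad\mathsf B=\sum\alpha_i\alpha_i^{\mathsf T}.$$
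The matrix $\mathsf B$ is symmetric and nonnegative, and $\mathsf B\omega=N\omega$. Hence $\mathcal L$ is the direct sum of the scalar $-1$ and of blocks
$$\begin{pmatrix}-1&1\\-\sigma&-N\end{pmatrix},\qquad\sigma\ge0 .$$
Each block has negative trace and positive determinant. So there are $c_1,\mu>0$ with $\|\tau^{\mathcal L}\|\le c_1\tau^{-\mu}$ for $\tau\ge1$.

Put $\mathcal R(s,w)=F(A(s,s\xi),w)-\mathcal Lw$. Since $\eta$ is continuous, $\mathcal R(s,0)\to0$ as $s\to0$. For the same reason, the Lipschitz constant $\ell$ of $\mathcal R$ in $w$ on $\{0<s\le\delta,\ |w|\le\varrho\}$ tends to zero as $\delta,\varrho\to0$.

By variation of constants, the solutions on $(0,\delta]$ with $|w|\le\varrho$ are exactly the fixed points of
$$(\mathcal Tw)(s)=\int_0^s(s/t)^{\mathcal L}\Big(\frac{\mathcal R(t,w(t))}{t}+\beta(t,w(t))\Big)dt. \tag{7}$$
On continuous functions with $\|w\|_\infty\le\varrho$, we have
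$$\operatorname{Lip}\mathcal T\le c_1\Big(\frac\ell\mu+c\int_0^\delta k\Big),\qquad
\|\mathcal T0\|_\infty\le c_1\Big(\frac1\mu\sup_{t\le\delta}|\mathcal R(t,0)|+\int_0^\delta k\Big).$$
Choose $\varrho$ and then $\delta$ so small that these bounds are at most $1/2$ and $\varrho/2$. Then $\mathcal T$ has a unique fixed point in that ball, and the same holds for every smaller $\delta$.

The fixed point gives a solution with $x=s\xi\to0$. By (6), every solution with $x\to0$ lies in the ball on a short interval. This proves existence and uniqueness, and (6) gives $T\to\omega$.

For the regularity statement, absorb $\eta'JT$ into $X$, so that $R=\mathrm{Id}$. Then $\mathcal R$ is smooth, with $\mathcal R(0,0)=0$ and $D_w\mathcal R(0,0)=0$, and $\beta$ is continuous up to $s=0$. The bound $\|w\|_\infty\le2\|\mathcal T0\|_\infty=O(\delta)$ on $(0,\delta]$ gives $w(s)=O(s)$. Hence $\chi(s)=\mathcal R(s,w(s))/s+\beta(s,w(s))$ has a limit at $0$. By (7), so does
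$$w(s)/s=\int_0^1\tau^{-\mathcal L}\chi(s\tau)\,d\tau .$$
Therefore $w'=\mathcal Lw/s+\chi$ has a limit, and so do $u'$ and $x''$. ∎

### Part 2: global continuation

Follow the solution until it reaches $S$, continue it by part 1, and repeat. By uniqueness, coherent continuation commutes with $\Gamma$, so it does not depend on the lift of the incoming arc. It remains to exclude a bounded infinite sequence of successive singular times $s_1<s_2<\cdots$.

Suppose that $s_j\uparrow s_*<\infty$. The curve is 1-Lipschitz, so it converges to some $p\in S$ as $s\uparrow s_*$. Use the chart at $p$ with reference time $s_*$. For large $j$, the arc on $(s_j,s_{j+1})$ lifts to this chart and satisfies the hypotheses of Lemma 2, whatever its orientation. But $W$ tends to zero at both ends of the arc, contradicting (a). ∎

### Part 3: almost every solution avoids $S$

Fix a chart at a point of $S$ and, if $r=2$, an orientation. On $(C\cap B)\times S^{r-1}$ consider the measure $dm=V^{r-1}dx\,du$.

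For a constant vector $v$, the field $\Pi_uv$ on the sphere has divergence $-(r-1)\langle v,u\rangle$. So the divergence of (4) with respect to $m$ is
$$\operatorname{div}_x(Au)+(r-1)\langle\nabla\log V,Au\rangle-(r-1)\langle A^{\mathsf T}\nabla\log V,u\rangle+\operatorname{div}_ub .$$
The singular terms cancel, and the rest is bounded by $c(1+k(s))$. By Liouville's formula for Lipschitz fields, on a bounded time interval $[s_1,s_2]$ the flow distorts $m$ by a bounded factor wherever it is defined.

Fix a compact set of states at time $s_1$. Let $\mathcal B$ be the Borel subset of those whose solutions reach $\partial C$ by time $s_2$ without first leaving $B$. For small $\varepsilon$, each of these solutions spends time at least $\varepsilon/c$ in
$$U_\varepsilon=\{\operatorname{dist}(x,\partial C)<\varepsilon\}.$$
This set has Lebesgue measure $O(\varepsilon)$, and $V=O(\varepsilon)$ on it. Fubini's theorem gives
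$$\varepsilon\,m(\mathcal B)\le c\,m(U_\varepsilon)=O(\varepsilon^r).$$
Since $r\ge2$, we get $m(\mathcal B)=0$.

Now cover $S$ by countably many charts. A solution that reaches $S$ stays in one of them from some rational time $s_1$ until its first arrival. The flow in $Q^\circ$ from time $0$ to time $s_1$ is locally bi-Lipschitz. The exceptional initial states therefore lie in a countable union of null sets.

A solution that avoids $S$ generates an immersion of $\mathbb R\times\mathcal O$, where $\mathcal O$ is a principal orbit. The induced metric has the form $ds^2+g_s$. It is complete because $\mathcal O$ is compact. ∎

### Part 4: continuous dependence

**Step 1. Assume that no $\gamma_j$ meets $S$.** Convergence of states propagates along any interval on which $\gamma$ avoids $S$. Suppose that the states converge just before a singular time $s_0$ of $\gamma$. We show that they converge just after it.

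All the curves are 1-Lipschitz, so $\gamma_j(s_0)\to p=\gamma(s_0)$. For large $j$, they lie in the chart at $p$ throughout a fixed interval about $s_0$. Choose lifts $(x_j,u_j)$ that converge to a lift of the incoming arc of $\gamma$. Then $x_j(s_0)\to0$. If $r=2$, each lift has constant orientation, which for large $j$ is that of the incoming arc.

Fix $\varepsilon\le\varepsilon_0$ with $c_0\sqrt\varepsilon<\operatorname{dist}(\omega,\partial C)$. Since $\eta_j\to\eta$ uniformly near $s_0$, there is a small $\delta>0$ such that Lemma 2 applies on $[s_0,s_0+\delta]$ for all large $j$. For each $\tau\in(0,\delta)$ and all large $j$, part (b) gives
$$\Big|\frac{x_j(t)}{t-s_0}-\omega\Big|\le c_0\sqrt\varepsilon\qquad(s_0+\tau\le t\le s_0+\delta).$$
On this interval the $x_j$ thus stay in a fixed compact subset of $C\cap B$, and $|u_j'|\le c_\tau+k$.

By Arzelà–Ascoli, every subsequence has a further subsequence converging locally uniformly on $(s_0,s_0+\delta]$. By dominated convergence, the limit solves (4) for $\eta$. It also satisfies $|x(t)|\le c(t-s_0)$. By part 1, it is the coherent continuation of $\gamma$. So the whole sequence converges.

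Induction over the singular times proves convergence of the states. Local uniform convergence of the curves on all of $\mathbb R$ follows from the Lipschitz bound.

**Step 2. The general case.** Let $t_j\to t$, where $t$ is nonsingular for $\gamma$. By part 3 and Step 1, we can choose an initial state within $1/j$ of $y_j$ whose solution $\tilde\gamma_j$ for $\eta_j$ has these properties:

- it avoids $S$;
- it is within $1/j$ of $\gamma_j$ on $[-j,j]$;
- if $t_j$ is nonsingular for $\gamma_j$, the two states at $t_j$ are within $1/j$ of each other.

Step 1 applies to the sequence $\tilde\gamma_j$. Hence $\gamma_j\to\gamma$ locally uniformly. In particular $t_j$ is nonsingular for $\gamma_j$ when $j$ is large, and the state of $\gamma_j$ at $t_j$ converges to that of $\gamma$ at $t$. Since the sequence $t_j\to t$ was arbitrary, this is the asserted local uniform convergence. ∎

## 5. Proof of Theorem B

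We use the computation behind the classical monotonicity formula. Fix $p\in S$ and a bounded time interval. Let $N\ge1$ be the dimension of a principal orbit minus that of the orbit $p$. Let $\rho$ be the distance from the orbit $p$, and put $\varphi=\rho^2/2$. This function is smooth on a small tube about that orbit.

Consider a point $q$ of the tube, lying in the normal slice at a point with isotropy group $K$. The Hessian of $\varphi$ at $q$ differs by $O(\rho)$ from the orthogonal projection onto the tangent space of the slice, because both are smooth and they agree at $\rho=0$.

If the orbit of $q$ has maximal dimension, the tangent space of the slice contains the $N$-dimensional subspace $T_q(Kq)$ of $T_q(Gq)$. It also contains the unit vector $\operatorname{grad}\rho$. So the trace of $\operatorname{Hess}\varphi$ along the submanifold generated by a solution is at least $N+\rho'^2-c\rho$.

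Along a solution, put $P=\mathcal V\varphi'=\mathcal V\rho\rho'$. Then $P'/\mathcal V$ is the Laplacian of $\varphi$ on the generated submanifold. It equals the above trace plus $\langle X,\operatorname{grad}\varphi\rangle$. Since $X$ is bounded, on a small enough tube we get
$$P'\ge(1-c\rho)(N+\rho'^2)\,\mathcal V>0. \tag{8}$$
Moreover $|P|\le\mathcal V\rho$, so $P\to0$ whenever the curve tends to $S$. Thus no arc inside the tube has both ends on $S$. As in part 2 of Theorem A, singular times cannot accumulate.

It remains to construct an arc leaving $p$ at a given time, which we take to be $0$. Choose a unit principal vector $x_0$ of the slice representation and times $t_j\downarrow0$. By Carathéodory's existence theorem there is a solution $\gamma_j$ starting at time $t_j$ from the orbit of $\exp(t_jx_0)$, with $T=\operatorname{grad}\rho$.

Along this ray, $Y^*(\exp tx_0)=t\,d\exp_{tx_0}(Yx_0)$ for $Y\in\mathfrak k$. The wedge-product expression for the orbit volume therefore gives $\mathcal V(\exp tx_0)\ge c't^N$ for small $t$, with $c'>0$. Hence $P(t_j)\ge c't_j^{N+1}$.

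Along $\gamma_j$ we have $\rho(s)\le s$. By (8), $P$ increases, so $\gamma_j$ avoids $S$ and satisfies $0<\rho'\le1$ on $[t_j,\delta]$, for some $\delta>0$ independent of $j$. Now
$$N+\rho'^2-(N+1)\rho'=(1-\rho')(N-\rho')\ge0 .$$
So (8) gives
$$P'/P\ge(N+1)(1/\rho-c)\ge(N+1)(1/s-c).$$
Integrating, we find $P(s)\ge c''s^{N+1}$, and hence $\mathcal V(\gamma_j(s))\ge c''s^N$, with $c''>0$ independent of $j$.

On each compact subinterval of $(0,\delta]$, the $\gamma_j$ therefore stay in a compact subset of $Q^\circ$. By Arzelà–Ascoli and dominated convergence, a subsequence of their states converges to a solution on $(0,\delta]$ with $\rho(s)\le s$. This is the required arc. ∎

## 6. Proof of Theorem C

Here the chart is global: $Q=\overline C$, $a=\mathrm{Id}$ and $b=0$. We may take $k=0$.

Suppose that $\eta$ has oscillation less than $\pi/d$ between two consecutive singular times. Since $C$ has opening angle $\pi/d$, there is a fixed vector $e$ with $R(s)e\in C$ throughout this interval. By (5) and (3),
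$$\big(V\langle u,e\rangle\big)'=\langle\nabla V,Re\rangle>0 .$$
But $V\langle u,e\rangle$ tends to zero at both ends. This contradiction proves the oscillation bound, and summing over consecutive singular times gives the counting bound.

If $\eta$ has a finite limit, part 1 excludes arbitrarily large singular times. Use the rotation through $\eta(s)-\eta(\infty)$ for $R(s)$, so that $R\to\mathrm{Id}$. For every $\varepsilon\le\varepsilon_0$, Lemma 2 then applies on some half-line $[s,\infty)$. Let $t\to\infty$ in (b), and then let $\varepsilon\to0$. ∎

## 7. Sharpness

**Continuity of $\eta$ cannot be weakened to boundedness.** For $O(n-1)$ acting on $\mathbb R^n$, join semicircles of radii $2^{-j}$ centred on the axis, traversed alternately to the right and to the left. Fix the orientation. On the $j$-th arc, which has length $\pi2^{-j}$, we have $H=\pm(n-1)2^j$ with alternating signs.

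The singular times accumulate at a finite time $s_*$. The primitive $\eta$ is bounded, and continuous before $s_*$. Also $|H(s)|\le c/(s_*-s)$. So singular times can accumulate if $\eta$ is bounded with a single discontinuity, or if $H$ is only in weak $L^1$.

**The oscillation bound in Theorem C is optimal for $d=1$.** Join two unit segments perpendicular to the axis by a semicircle of radius $\tau$. The resulting arc runs from the axis to the axis, and $\int|H|=\pi+O(\tau)$.

**Polarity cannot be dropped from Theorem A(1).** For the scalar action of $S^1$ on $\mathbb C^2$, every complex line through the origin is an invariant minimal surface. So infinitely many solutions with $X=0$ leave the origin.
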